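# Sharp trimmed laws for cusp excursions in every Teichmüller disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadre proved that along a Teichmüller geodesic typical for an $SL_2(\mathbb R)$-invariant measure, the sum of the cusp excursions up to time $T$, minus the largest one, is asymptotic to $\lambda T\log T$. We determine the error term by an exact integral test. We also prove a trimmed law, with the same test, for *every* flat surface in almost every direction. In that setting simultaneous excursions must be removed together: on a residual set of surfaces, no fixed number of removed terms suffices.

## 1. Introduction

### 1.1. Setting

The group $G=SL_2(\mathbb R)$ acts on each stratum of unit-area translation or half-translation surfaces. Write $g_t=\operatorname{diag}(e^t,e^{-t})$, and let $r_\theta$ be rotation by $\theta$. By [EM, EMM], each orbit closure $\mathcal M$ is an affine invariant submanifold carrying an ergodic invariant probability measure $\mu$ of Lebesgue class. All ergodic $G$-invariant probability measures arise this way.

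A *family* on $\mathcal M$ is a Borel, $G$-equivariant assignment $X\mapsto V(X)$ of a set of holonomy vectors, up to sign, of saddle connections or of core curves of cylinders. As in [G], only the shortest vector in each direction is kept, so the vectors of $V(X)$ are pairwise non-parallel. Fix $\epsilon>0$ and put
$$F(X)=\#\{v\in V(X):|v|^2\le\epsilon\},\qquad \int F\,d\mu=\pi\epsilon\,c(V,\mu),\qquad \lambda=2\epsilon\,c(V,\mu).$$
Here $c(V,\mu)$ is the Siegel–Veech constant, which we assume positive.

Call $V$ *tame* if $F|_{\mathcal M}$ is continuous at $\mu$-almost every point. The family $V_{sc}$ of all saddle connections and the family $V_\sigma$ of cylinders of area at least $\sigma$ are tame on every $\mathcal M$ (Lemma 1).

Fix $q\in\mathcal M$ and let $\gamma(t)=g_tr_\theta q$. Each $v\in V(q)$ defines a horoball $H_v=\{g:|gv|^2\le\epsilon\}$ in the Teichmüller disc $SO(2)\backslash G$, which has curvature $-4$. Call $v$ *active* at time $t$ if $|g_tr_\theta v|^2\le\epsilon$. The *excursion* $E_v(T)$ is the length of the closest-point projection of $\gamma[0,T]\cap H_v$ to $\partial H_v$. Let $N(T)$ count the vectors active at some time in $[0,T]$.

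For an integer $m\ge0$ we consider two trimmed sums.

* $E^{(m)}(T)$ is $\sum_vE_v(T)$ with its $m$ largest terms removed.
* Call $W\subset V(q)$ *$m$-removable* if there are $t_1,\dots,t_m\in[0,T]$ such that each $v\in W$ is active at some $t_i$. Then $E^{[m]}(T)$ is the minimum of $\sum_{v\notin W}E_v(T)$ over such $W$.

Thus $E^{[1]}$ omits the excursions in progress at a single moment. Always $E^{[m]}\le E^{(m)}$, with equality when the horoballs are disjoint.

### 1.2. Previous results

Generalizing the Diamond–Vaaler theorem on continued fractions [DV], Gadre [G] proved that for $\mu$-almost every $q$, with $\theta=0$,
$$E^{(1)}(T)=(\lambda+o(1))\,T\log T. \tag{1.1}$$
He assumed a regularity property of $\mu$, which Dozier [D] later proved for all $\mu$. To my knowledge, this unconditional form of (1.1) is the best previous result. It has no error term, and it says nothing about a prescribed surface, such as the unfolding of a given rational polygon.

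For an arbitrary surface in almost every direction, the known results include a logarithm law [Ma], Khinchin-type theorems [MTW], and the ergodic theorem for compactly supported continuous functions [CE]. Counts like $N(T)$ are treated for $\mu$-almost every surface in [APT].

Trimmed laws and integral tests for independent variables go back to Mori [Mo]; see also [CS]. Dynamical trimmed laws appear in [AN, H, AL]. These require uniform mixing conditions on the process, or an isolated singularity on a compact manifold, and do not cover the present setting.

### 1.3. New results

Fix $m\ge0$ and a nondecreasing function $\varphi:[1,\infty)\to(0,\infty)$. Put
$$\mathcal I_m(\varphi)=\int_1^\infty\frac{dT}{T\varphi(T)^{m+1}}.$$

**Theorem A (every surface).** *Let $q$ be any surface and let $V$ be a tame family on its orbit closure. For almost every $\theta$ we have $N(T)/T\to\lambda$, and:*

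1. $E^{[m]}(T)\ge N(T)\log T-O(T\log\log T)$.
2. *If $\mathcal I_m(\varphi)<\infty$, then $E^{[m]}(T)=N(T)\log T+o(T\varphi(T))$.*
3. *If $\mathcal I_m(\varphi)=\infty$, then* $\displaystyle\limsup_{T\to\infty}\frac{E^{[m]}(T)-N(T)\log T}{T\varphi(T)}=\infty$.

*In particular, $E^{[1]}(T)/(T\log T)\to\lambda$.*

**Theorem B (sharp form of Gadre's theorem).** *Let $\mu$ be any ergodic $G$-invariant probability measure and let $V$ be any family. For $\mu$-almost every $q$, with $\theta=0$, statements 1–3 hold with $E^{(m)}(T)$ in place of $E^{[m]}(T)$ and $\lambda T$ in place of $N(T)$.*

For example, (1.1) improves to
$$E^{(1)}(T)=\lambda T\log T+o\big(T(\log T)^{1/2}(\log\log T)^{1/2+\eta}\big)\quad\text{for every }\eta>0.$$
For $\eta=0$ this is false, even with $O$ in place of $o$.

The next theorem shows that the change of trimming in Theorem A is necessary.

**Theorem C (ordinary trimming can fail).** *Let $V=V_{sc}$. Every component of every stratum of translation surfaces of genus at least two contains a residual set of surfaces $q$ such that, for almost every $\theta$ and every $m$,*
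$$\limsup_{T\to\infty}\frac{E^{(m)}(T)}{T\log T}=\infty .$$

For $V_\sigma$ with $\epsilon<\sigma$, ordinary trimming does work on every surface. Simultaneously active cylinders are disjoint, since their heights exceed $\sqrt\epsilon$. So there are at most $d=\lfloor1/\sigma\rfloor$ of them, and $E^{[d]}\le E^{(d)}\le E^{[1]}$. Theorem A then gives $E^{(d)}(T)\sim\lambda T\log T$.

We truncate the excursions, as in [DV, G]. Gadre then uses exponential mixing, which does not apply to a prescribed surface. We replace it by a maximal inequality (Proposition 3) comparing deep excursions directly with all excursions. No rate of equidistribution is needed for Theorem A, and no rate for $N(T)/T\to\lambda$ is claimed there.

## 2. Tools

Let $\ell(X)$ be the length of the shortest saddle connection, $u=\ell^{-6/5}$, and $h_x=\begin{pmatrix}1&x\\0&1\end{pmatrix}$. Note that $u(gX)\le\|g\|^{6/5}u(X)$. We use the following published results. As in [G], they pass to half-translation surfaces through the orientation double cover.

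**(F1)** [EMa, Theorem 5.1]. For $L>0$ and $\beta>1$, every $X$ in a given stratum has at most $C_{L,\beta}\,\ell(X)^{-\beta}$ saddle connections of length at most $L$.

**(F2)** [AG, §6], based on [EMa, A]. For all $X$ in a given stratum and all $t\ge0$,
$$\int_0^1u(g_th_xX)\,dx\le Ce^{-t/2}u(X)+C.$$

**(F3)** [CE, Theorem 1.1]. For every $q$ and almost every $\theta$, the ray $g_tr_\theta q$ equidistributes for the measure $\mu$ of the orbit closure of $q$.

**(F4)** [AG, R]. There are $C,\kappa>0$ such that $|\langle f\circ g_t,f\rangle|\le Ce^{-\kappa|t|}\|f\|_2^2$ for all $SO(2)$-invariant $f\in L^2(\mu)$ of mean zero.

**(F5)** [D, Theorem 1.1]. The surfaces with two non-parallel saddle connections shorter than $\eta$ have $\mu$-measure $O(\eta^4)$.

A core curve is parallel to a saddle connection that is no longer than it. So (F1) and (F5) apply to any family.

We also use three standard martingale facts.

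**(M1)** (Doob, von Bahr–Esseen.) For martingale differences $\xi_j$ and $1<p\le2$,
$$\Big\|\max_J\Big|\sum_{j\in J}\xi_j\Big|\Big\|_p^p\le C_p\sum_j\|\xi_j\|_p^p,$$
where $J$ ranges over intervals.

**(M2)** (Hunt.) If uniformly bounded variables $\xi_k$ converge almost surely to a constant, and the $\sigma$-algebras $\mathcal G_k$ increase, then $\mathbb E[\xi_k\mid\mathcal G_k]$ converges almost surely to that constant.

**(M3)** (Lévy.) If $\mathcal G_k$ increases and $\xi_k\in[0,1]$ is $\mathcal G_{k+1}$-measurable, then $\sum\xi_k=\infty$ almost surely on $\{\sum\mathbb E[\xi_k\mid\mathcal G_k]=\infty\}$.

**Lemma 1.** *$V_{sc}$ and $V_\sigma$ are tame on every $\mathcal M$.*

*Proof.* Fix a triangulation by saddle connections and a small neighbourhood on which it persists. There, a saddle connection or regular closed geodesic of length at most $\sqrt\epsilon$ crosses boundedly many edges, so it has one of finitely many itineraries.

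Develop each itinerary in the plane. The signs of finitely many real polynomials in the edge vectors decide which itineraries are realized, which are parallel, and all the relevant inequalities between lengths and areas. On each local branch of $\mathcal M$, each polynomial vanishes either identically or on a null set. So $F$ is locally constant off a null set. ∎

## 3. A maximal inequality

In §§3–6 we fix any $q$ and any family. Constants $C$ may depend on $q,\epsilon,m$. Implied constants in almost sure statements may also depend on the direction. Put
$$p=\tfrac{10}9,\qquad \tau=\tfrac12\log2.$$

Write $\theta=\pi s$, with $s$ uniform on $\mathbb R/\mathbb Z$. Let $\mathcal F_i$ be generated by the dyadic arcs of length $2^{-i}$, called arcs of *level* $i$; it is trivial for $i\le0$. Write $\mathbb E_i$ and $\mathbb P_i$ for conditioning on $\mathcal F_i$, and put $\Delta_i=\mathbb E_{i+1}-\mathbb E_i$.

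For $v\in V(q)$, let $s_v$ be the point at which $r_{\pi s}v$ is vertical. Define
$$\rho_v=\frac{\epsilon}{2\pi|v|^2},\qquad R_v(s)=\frac{\rho_v}{|s-s_v|},\qquad B_v(a)=\{s:|s-s_v|<a\rho_v\},\qquad B_v=B_v(1).$$
Discard the finitely many $v$ with $\rho_v>2^{-10}$. For almost every $s$ they contribute $O(1)$ to all our sums. Divide the rest into *generations*
$$V_j=\{v:2^{-j-1}<\rho_v\le2^{-j}\}.$$
For a finite interval $J$ of integers and $0<a\le1$, put
$$V_J=\bigcup_{j\in J}V_j,\qquad K_J(a)=\sum_{v\in V_J}1_{B_v(a)}=\#\{v\in V_J:R_v>1/a\}.$$
Let $\nu_j(s)$ count the $v\in V_j$ such that $B_v$ meets the level-$j$ arc containing $s$.

With $\phi=\pi(s-s_v)\in[-\pi/2,\pi/2]$, we have
$$|g_tr_{\pi s}v|^2=|v|^2\big(e^{2t}\sin^2\phi+e^{-2t}\cos^2\phi\big).\tag{3.1}$$

**Lemma 2.** *There are $\mathcal F_j$-measurable functions $U_j$ with $\sup_j\mathbb EU_j<\infty$ such that $\nu_j^p\le U_j$ and $F(\gamma(t))^p\le U_j$ for $j\tau\le t\le(j+1)\tau$. Moreover, if $I$ has level $i$ and $3\le i\le j$, then*
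$$\frac1{|I|}\int_{3I}U_j\le C+C2^{-(j-i)/4}U_i(I),\tag{3.2}$$
*where $3I$ is the union of $I$ and its two neighbours.*

*Proof.* Let $U_j$ be a large constant times the supremum of $u(g_{j\tau}r_{\pi s}q)$ over each level-$j$ arc. The matrices $g_{j\tau}r_\phi g_{-j\tau}$ are bounded for $|\phi|\le\pi2^{-j}$, so $U_j(s)\asymp u(g_{j\tau}r_{\pi s}q)$.

By (3.1), the vectors counted by $\nu_j$ or by $F(\gamma(t))$ have bounded length on $g_{j\tau}r_{\pi s}q$. So (F1) with $\beta=27/25$ gives the pointwise bounds.

Fix $s_0\in I$. For $s\in3I$ put $\psi=\pi(s-s_0)$, so that $|\psi|\le\pi/4$. Then $r_\psi=b\,h_{-\tan\psi}$ with $b$ bounded and lower triangular, and $g_tbg_{-t}$ is bounded for $t\ge0$. Hence
$$u(g_{j\tau}r_{\pi s}q)\asymp u\big(g_{(j-i)\tau}\,h_x\,g_{i\tau}r_{\pi s_0}q\big),\qquad x=-2^i\tan\psi\in[-8,8].$$
Since $|dx/ds|\asymp2^i$, (F2) gives (3.2). The case $i=3$ gives $\sup_j\mathbb EU_j<\infty$. ∎

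In particular,
$$\|\nu_j\|_p\le C,\qquad \#V_j\le C2^j,\qquad \mathbb EK_J(a)\le Ca|J|.\tag{3.3}$$

The next inequality uses no dynamics. It holds for any collection of arcs, and so for any subfamily of ours.

**Proposition 3.** *For $0<a\le1$, with $J'$ ranging over the subintervals of $J$,*
$$\Big\|\max_{J'}\big|K_{J'}(a)-aK_{J'}(1)\big|\Big\|_p^p\le Ca\sum_{j\in J}\|\nu_j\|_p^p .$$

*Proof.* Put $f_v=1_{B_v(a)}-a1_{B_v}$ and $Y_j=\sum_{v\in V_j}f_v$. Each $f_v$ has mean zero, so $Y_j=\sum_{d\in\mathbb Z}\Delta_{j+d}Y_j$ in $L^p$. We claim that
$$\|\Delta_{j+d}Y_j\|_p\le Cw_d\|\nu_j\|_p,\qquad w_d=\min\big(a2^{d(1-1/p)},\,2^{-d/p}\big).\tag{3.4}$$

*Case $d\ge0$.* For an arc $B$, the function $\Delta_i1_B$ is supported on at most two level-$i$ arcs and is bounded by $\min(1,2^{i+1}|B|)$. Thus
$$\|\Delta_{j+d}f_v\|_p\le C2^{-(j+d)/p}\min(1,a2^d)=C2^{-j/p}w_d.$$
On a level-$j$ arc $I$, at most $\nu_j(I)$ of these functions are nonzero. So $\int_I|\Delta_{j+d}Y_j|^p\le Cw_d^p\,\nu_j(I)^p|I|$. Summing over $I$ gives (3.4).

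*Case $d<0$.* Let $I$ have level $i$, with $1\le i\le j$, and let $I',I''$ be its first and last level-$j$ subarcs. Then $\int_If_v=0$ unless $B_v$ meets $I'$ or $I''$. Since $\|f_v\|_1\le4a2^{-j}$, on $I$ we have
$$|\mathbb E_iY_j|\le4a2^{i-j}\big(\nu_j(I')+\nu_j(I'')\big).$$
Taking $p$th powers and summing over $I$ gives $\|\mathbb E_iY_j\|_p\le Ca2^{(i-j)(1-1/p)}\|\nu_j\|_p$. For $i\le0$ the left side is zero. This proves (3.4).

For fixed $d$, the functions $\Delta_{j+d}Y_j$ are martingale differences in $j$. Apply (M1) for each $d$, and then Minkowski's inequality. Finally $\sum_dw_d\le Ca^{1/p}$, as one sees by splitting the sum at $2^d=1/a$. ∎

From now on $k$ is a large integer, and
$$n=2^k,\qquad D=2k^2,\qquad M=n/k^{18}.$$
*Eventually* means "for almost every $s$, for all sufficiently large $k$".

**Corollary 4.** *Suppose $i\ge3$, $\min J\ge i+k^2$ and $a|J|\le1$. Then $\mathbb E_i[K_J(a)^p]\le Ca|J|$ on the set $\{U_i\le nk^2\}$.*

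*Proof.* Let $I$ be a level-$i$ arc in this set. By (3.2), $\int_{3I}\nu_j^p\le C|I|$ for $j\in J$. Apply Proposition 3 to the arcs $B_v$ that meet $I$; their counting functions are supported in $3I$. Since $K_J(1)\le\sum_{j\in J}\nu_j$, on $I$ we get
$$\mathbb E_i[K_J(a)^p]^{1/p}\le C(a|J|)^{1/p}+Ca|J|.\qquad∎$$

## 4. The main term

For $R_v>1$, put $e_v=\sqrt{R_v^2-1}$ and $\delta_v=\operatorname{arccosh}R_v$. Otherwise put $e_v=\delta_v=0$.

**Lemma 5.** *For almost every $s$, the vectors that are ever active are those with $R_v>1$, together with finitely many others. A vector $v\in V_j$ with $R_v>1$ becomes active at time $j\tau+O(1)$, stays active for time $\delta_v+O(\rho_v)$, and has complete excursion $e_v+O(\rho_v)$. Moreover $\sum_{R_v>1}\rho_v<\infty$.*

*Proof.* We have $|v|^2>100\epsilon$. By (3.1), $v$ is inactive at time $0$, and it can be active later only if $|\sin\phi|<1/10$. In that range (3.1) equals
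$$\frac{\epsilon}{R_v^*}\cosh2(t-t_v),\qquad R_v^*=\frac{2\pi\rho_v}{|\sin2\phi|}\ge R_v,$$
for some $t_v>0$. So $v$ becomes active exactly when $R_v^*\ge1$, and then $R_v^*-R_v=O(\rho_v^2)$.

It stays active for time $\operatorname{arccosh}R_v^*$. In upper half-plane coordinates with $H_v=\{\operatorname{Im}z\ge1\}$, the geodesic is a semicircle of radius $R_v^*$. In curvature $-4$ its complete excursion is therefore $\sqrt{(R_v^*)^2-1}$. Replacing $R_v^*$ by $R_v$ changes both quantities by $O(\rho_v)$.

At the entry time, $e^{-2t}|v|^2\cos^2\phi\in[\epsilon/2,\epsilon]$, so $t=j\tau+O(1)$.

The event that $v$ becomes active although $R_v\le1$ has probability $O(\rho_v^3)$. Also $\mathbb E\sum_{R_v>1}\rho_v=2\sum_v\rho_v^2$. Both series converge by (3.3). ∎

We absorb the finitely many exceptional vectors, and the errors $O(\rho_v)$, into $O(1)$ terms. Call $v\in V_{[1,n]}$ *big* if $R_v>M$.

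**Lemma 6.** *Eventually the following hold, for all intervals $J\subset[1,n]$.*

* **(a)** *$U_j\le nk^2$ for $0\le j\le n$.*
* **(b)** *$R_v\le n^2$ for $v\in V_{[1,n]}$, and no vector in $V_{[1,D]}$ is big.*
* **(c)** $\big|\sum_{v\in V_J}\min(e_v,M)-K_J(1)\operatorname{arcsinh}M\big|\le n$.
* **(d)** $\big|\sum_{v\in V_J}\delta_v-\frac\pi2K_J(1)\big|\le n^{0.91}$.
* **(e)** *If the generations of two big vectors differ by at most $2D$, they differ by at most $k/4$.*

*Proof.* By Borel–Cantelli, it suffices to show that the failure probabilities are summable in $k$. For (a) and (b) this follows from Markov's inequality, Lemma 2 and (3.3).

For (c) and (d), write
$$\sum_{v\in V_J}\min(e_v,M)=\int_0^MK_J\big((1+y^2)^{-1/2}\big)\,dy,\qquad \sum_{v\in V_J}\delta_v=\int_0^\infty K_J(\operatorname{sech}y)\,dy.$$
Apply Proposition 3 under the integrals. The maximal deviation in (c) has $L^p$ norm at most $Cn^{9/10}M^{1/10}=Cnk^{-9/5}$, so (c) fails with probability at most $Ck^{-2}$. The maximal deviation in (d) has norm at most $Cn^{9/10}$, which also suffices.

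For (e), fix $j$ and $d\ge1$. If $v\in V_j$ and $w\in V_{j+d}$ are both big at some $s$, then $B_w$ lies in
$$S=\bigcup_{v'\in V_j}\big\{s':|s'-s_{v'}|\le2^{-j}(M^{-1}+2^{1-d})\big\}.$$
By (3.3), $|S|\le C(M^{-1}+2^{-d})$. By Hölder's inequality, the probability that such a pair exists is at most
$$\sum_{w\in V_{j+d},\,B_w\subset S}\frac{|B_w|}M\le\frac1M\int_S\nu_{j+d}\le\frac CM\big(M^{-1}+2^{-d}\big)^{1/10}.$$
The sum over $j\le n$ and $k/4<d\le2D$ is at most $Ck^{20}2^{-k/40}$. ∎

Given $T$, we always choose $k$ so that $n/4<T/\tau\le n/2$. Then $n/12<T<n$. Put $J_T=[1,T/\tau]$.

**Proposition 7.** *For almost every $s$,*
$$N(T)=K_{J_T}(1)+O(T^{0.91})=\frac2\pi\int_0^TF(\gamma(t))\,dt+O(T^{0.91}).\tag{4.1}$$
*If also $N(T)=O(T)$, then, uniformly over $m$-removable sets $W$,*
$$\sum_{v\notin W}E_v(T)=N(T)\log T+\sum_{v\notin W}\big(E_v(T)-M\big)_++O(T\log\log T).\tag{4.2}$$

*Proof.* Vectors active before time $T$ have generation at most $n$. By Lemma 6(b), each stays active for time $O(k)$. Those active at a given $t\le T$ therefore have generation in
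$$J(t)=\{j\ge1:|j-t/\tau|\le k^2\}.$$
By (a), $K_{J(t)}(1)\le(D+1)(nk^2)^{9/10}\le n^{0.91}$. Then (c) and (d) give
$$\sum_{v\in V_{J(t)}}\min(e_v,M)\le2n,\qquad\sum_{v\in V_{J(t)}}\delta_v\le3n^{0.91}.$$

An excursion of generation $j\notin J(T)$ is complete at time $T$ if $j\in J_T$, and has not begun otherwise. Since $\int_0^TF(\gamma(t))\,dt$ is the total active time, (d) gives (4.1).

The generations of $W$ lie in $m$ intervals $J(t_i)$. So (c) gives
$$\sum_{v\notin W}\min(E_v(T),M)=N(T)\operatorname{arcsinh}M+O(T).$$
Finally $\operatorname{arcsinh}M=\log T+O(\log\log T)$. ∎

**Proposition 8.** *If $V$ is tame on the orbit closure of $q$, then $N(T)/T\to\lambda$ for almost every $s$.*

*Proof.* Put $\tilde U_j=U_j^{19/20}$. By (M1), the function
$$\sum_{2D<j\le n}\big(\tilde U_j-\mathbb E_{j-D}\tilde U_j\big)=\sum_{d=1}^D\ \sum_{2D<j\le n}\Delta_{j-d}\tilde U_j$$
has $L^{20/19}$ norm at most $CDn^{19/20}$. So it is eventually at most $n$.

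By Lemma 6(a), (3.2) and Jensen's inequality, eventually $\mathbb E_{j-D}\tilde U_j\le C$ for all $2D<j\le n$. Also $\sum_{j\le2D}\tilde U_j=o(n)$ by (a). Hence $\sum_{j\le n}\tilde U_j=O(n)$, and Lemma 2 gives
$$\int_0^TF(\gamma(t))^{19/18}\,dt=O(T).$$

By (F3) and tameness, the time averages of $\min(F,H)$ converge to $\int\min(F,H)\,d\mu$ for every $H$. The remainder $(F-H)_+$ is at most $H^{-1/18}F^{19/18}$. Letting $H\to\infty$, we see that the time averages of $F$ converge to $\int F\,d\mu=\pi\lambda/2$. Now apply (4.1). ∎

## 5. Big excursions: upper bound

Split $[1,n]$ into *blocks* $J_b=(bD,(b+1)D]\cap[1,n]$, $b\ge0$. A *double block* is a set $J_b\cup J_{b+1}$.

**Proposition 9.** *Suppose $x_k\ge nk^{1/(m+2)}$ for large $k$, and $\sum_k(n/x_k)^{m+1}<\infty$. Eventually there are at most $m$ double blocks such that the big vectors with generations outside them satisfy $\sum R_v\le4(m+3)x_k$.*

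*Proof.* Write $x=x_k$. For $b\ge1$ put $i_b=bD-k^2$. Let $Z_b$ be $1_{\{U_{i_b}\le nk^2\}}$ times the supremum, over the level-$i_{b+2}$ arc containing $s$, of
$$\sum_{v\in V_{J_b}}\min(R_v,n^2)\,1_{\{R_v>M\}}.$$
Then $Z_b$ is $\mathcal F_{i_{b+2}}$-measurable. By Lemma 6(a),(b), eventually each $Z_b$ bounds the sum of $R_v$ over the big vectors of its block, and block $0$ has no big vectors.

*Tail estimate.* We claim that
$$\mathbb P_{i_b}(Z_b>y)\le\frac{CD}{\max(y,M)}\qquad(y\ge0).\tag{5.1}$$
For $v\in V_{J_b}$, the function $1/R_v$ varies by at most $2^{1-k^2}\le n^{-2}$ on a level-$i_{b+2}$ arc. Hence
$$Z_b\le2\sum_{v\in V_{J_b}}R_v1_{\{R_v>M/2\}}.$$
We may assume $U_{i_b}\le nk^2$. For $z\ge M/2$, Corollary 4 bounds the conditional probability that some $v\in V_{J_b}$ has $R_v>z$ by $CD/z$. This proves (5.1) for $y\le M$.

Let $y>M$. Off an event of conditional probability at most $CD/y$, all these $R_v$ are at most $y$. Then
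$$Z_b\le4\sum_z zK_{J_b}(1/z),$$
where $z$ runs over the numbers $M/2,M,2M,\dots$ not exceeding $y$. By Corollary 4, the right side has conditional $L^p$ norm at most $C\sum_zz(D/z)^{1/p}\le Cy(D/y)^{1/p}$. Markov's inequality gives (5.1).

*Heavy blocks.* Call $b$ *heavy* if $Z_b>x$. By (5.1) and successive conditioning, the probability that there are $m+1$ pairwise non-adjacent heavy blocks is at most $(Cn/x)^{m+1}$. This is summable. A greedy choice therefore eventually covers the heavy blocks by at most $m$ double blocks.

*The other blocks.* Put $\xi_b=\min(Z_b/x,1)$ and $e^\omega=k^{1/(m+3)}$. Integrating (5.1) gives, for large $k$,
$$\mathbb E_{i_b}\xi_b\le\frac{CD}x\Big(1+\log\frac xM\Big)\le\frac Dn\,e^{-\omega}.$$
Since $e^{\omega\xi_b}\le1+e^\omega\xi_b$, successive conditioning gives
$$\mathbb E\exp\Big(\omega\sum_{b\text{ even}}\xi_b\Big)\le e.$$
So this sum exceeds $2(m+3)$ with probability at most $ek^{-2}$. The same holds for odd $b$. Hence eventually $\sum_b\min(Z_b,x)\le4(m+3)x$. ∎

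## 6. Big excursions: lower bound

**Proposition 10.** *Suppose $N(T)/T\to\lambda>0$ almost surely. Let $x_k\ge n$ satisfy $\sum_k(n/x_k)^{m+1}=\infty$. Then almost surely, for infinitely many $k$, there are $m+1$ vectors with $R_v>x_k$ whose generations lie in $[n/8,n/4]$ and differ pairwise by at least $k^2$.*

*Proof.* We may restrict to those $k$ with $x_k\le n^2$, since the others contribute a finite sum. Choose integers
$$n/8=i_{k,0}<i_{k,1}<\dots<i_{k,m+1}=n/4,$$
equally spaced up to rounding. Fix $1\le l\le m+1$, and put
$$i=i_{k,l-1},\qquad J=[i+k^2,\ i_{k,l}-k^2],\qquad a=1/(2x_k).$$
Let $A_{k,l}$ be the union of the level-$i_{k,l}$ arcs that meet $\{K_J(a)>0\}$. On $A_{k,l}$, some $v\in V_J$ has $1/R_v<a+2^{1-k^2}\le1/x_k$. So it suffices to show that $\bigcap_lA_{k,l}$ occurs infinitely often.

Let $K'$ count the $v\in V_J$ such that $s\in B_v$ and $B_v$ lies inside a level-$i$ arc. Then $K'=K_J(1)$ unless $s$ is within $2^{1-i-k^2}$ of an endpoint of such an arc. That event has summable probability. So (4.1) gives $K'/|J|\to\lambda\tau$ almost surely.

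Apply (M2) to $\min(K'/|J|,\lambda\tau)$. It follows that eventually
$$\mathbb E_iK_J(a)\ge a\,\mathbb E_iK'\ge\tfrac12\lambda\tau a|J|.$$
By Corollary 4 and Lemma 6(a), eventually $\mathbb E_i[K_J(a)^p]\le Ca|J|$. Hölder's inequality gives
$$\mathbb E_iK_J(a)\le\mathbb E_i[K_J(a)^p]^{1/p}\ \mathbb P_i(K_J(a)>0)^{1-1/p}.$$
Since $|J|\asymp n$, there is a constant $c_0>0$ such that eventually
$$\mathbb P_{i_{k,l-1}}(A_{k,l})\ge c_0\,n/x_k.\tag{6.1}$$

We now show by induction on $l$ that, almost surely,
$$\sum_k(n/x_k)^{m+1-l}\,1_{A_{k,1}\cap\dots\cap A_{k,l}}=\infty.$$
The case $l=0$ is the hypothesis. For the inductive step, use (6.1) and (M3) with $\mathcal G_k=\mathcal F_{i_{k,l-1}}$; the required measurability holds because $i_{k,l}\le i_{k+1,0}$. The case $l=m+1$ completes the proof. ∎

## 7. Proofs of Theorems A and B

### Proof of Theorem A

Proposition 8 gives $N(T)/T\to\lambda$. This is the only use of tameness. Statement 1 follows from (4.2).

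*Statement 2.* If $\mathcal I_m(\varphi)<\infty$, then $\varphi(T)^{m+1}/\log T\to\infty$, as one sees by integrating over $[\sqrt T,T]$. In particular $\log\log T=o(\varphi(T))$. For any $\eta>0$, Proposition 9 applies to
$$x_k=\eta\,n\,\varphi(n/12)\le12\eta\,T\varphi(T).$$

Let $W$ consist of the big vectors in the selected double blocks that have become active by time $T$. Within one double block, their entry times differ by at most $k\tau/4+O(1)$, by Lemmas 5 and 6(e). Each stays active for time at least $\log M-O(1)=(2+o(1))k\tau$. So all of them are active at the latest of their entry times. Thus $W$ is $m$-removable, and (4.2) gives
$$E^{[m]}(T)\le\sum_{v\notin W}E_v(T)\le N(T)\log T+48(m+3)\eta\,T\varphi(T)+O(T\log\log T).\tag{7.1}$$
Let $\eta\to0$ along a sequence and combine with statement 1.

*Statement 3.* For an integer $L\ge1$, put
$$x_k=Ln\max\big(\varphi(n),k^{1/(m+1)}\big).$$
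The sequence $a_k=\varphi(2^k)^{-m-1}$ is nonincreasing and has divergent sum. By Cauchy condensation, $\sum_k\min(a_k,1/k)$ also diverges. So Proposition 10 applies.

Take a large $k$ that it provides, and set $T=\tau n/2$. The $m+1$ excursions each last for time $O(k)$. Hence they are complete by time $T$, and no two overlap. Every $m$-removable set misses one of them. By (4.2),
$$E^{[m]}(T)-N(T)\log T\ge x_k-M-O(T\log\log T)\ge\tfrac12x_k\ge\tfrac L2\,T\varphi(T).$$
Since $L$ is arbitrary, statement 3 follows. ∎

### Proof of Theorem B

By rotation invariance of $\mu$ and Fubini's theorem, we may work with $(\mu\times\mathrm{Leb})$-almost every pair $(q,\theta)$.

*Step 1: $N(T)=\lambda T+O(T^{143/144})$.* The Siegel–Veech formula gives $\mu(\ell<\eta)=O(\eta^2)$. So $u\in L^1(\mu)$, and $F\in L^p(\mu)$ by (F1). Apply (F4) to $\min(F,H)$ minus its mean, and bound $(F-H)_+$ in $L^1$. With $H=T^{1/4}$ we get
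$$\Big\|\int_0^TF\circ g_t\,dt-T\!\int F\,d\mu\Big\|_{L^1(\mu)}\le CT^{1/2}H+CTH^{-1/9}\le CT^{35/36}.$$
At $T=l^{144}$, the deviation exceeds $T^{71/72}$ with probability $O(l^{-2})$. Now use Borel–Cantelli, the monotonicity of the integral in $T$, and (4.1).

The proof of statements 1–3 of Theorem A therefore applies, and $N(T)$ may be replaced by $\lambda T$. Since $E^{(m)}\ge E^{[m]}$, only the upper bound in statement 2 remains.

*Step 2: eventually each double block contains at most one big vector.* Suppose $v\in V_j$ and $w\ne v$ are big and lie in the same double block. By Lemma 6(e), their generations differ by at most $k/4$. By (3.1), at time $(j+k)\tau$ both have squared length at most
$$Cn^{1/4}\big(nM^{-2}+n^{-1}\big)<n^{-2/3}.$$
They are non-parallel. By (F5) and the invariance of $\mu$, the probability that two such short vectors exist for some $j\le n$ is $O(n\cdot n^{-4/3})$. This is summable in $k$.

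So the set $W$ in (7.1) has at most $m$ elements, and (7.1) also bounds $E^{(m)}(T)$. ∎

**Remark.** The same proof sharpens Gadre's law for a non-uniform lattice $\Gamma<G$, for Liouville-almost every geodesic. Take $\mathcal M=G/\Gamma$, and let $V$ consist of the vectors defining the lifts of disjoint cusp neighbourhoods. Distinct vectors satisfy $|\det(v,w)|\ge\epsilon$. So $U_j$ can be taken constant and $E^{[m]}=E^{(m)}$, while (F4) holds by [R]. Theorem B follows, with $\lambda$ equal to $2/\pi$ times the relative area of the cusp neighbourhoods.

## 8. Proof of Theorem C

Let $\mathcal C$ be the component. We approximate by Veech surfaces containing cylinders of height zero. A small perturbation opens such a cylinder and turns one deep excursion into many. Clustering of saddle connection directions was observed in [MTW], and clustering is known to obstruct trimming for the doubling map [H].

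### 8.1. Hinges

Write $w\wedge w'=\det(w,w')$. A *hinge* consists of four triangles in a triangulation by saddle connections that develop, in order, to
$$P_0Q_0A_-,\qquad Q_0P_1A_-,\qquad Q_0P_1A_+,\qquad P_1Q_1A_+,$$
with the side $P_1Q_1$ glued to $P_0Q_0$. Here
$$P_0=0,\qquad Q_0=w,\qquad P_1=w+w',\qquad Q_1=2w+w'.$$
The first two triangles lie to the left of the path $P_0Q_0P_1Q_1$, and the last two lie to its right. We require the edges with periods $w$ and $w'$ to be linearly independent in relative homology.

The hinge is *closed* if $w'$ is a positive multiple of $w$. Hinges persist under small perturbations, and closed hinges are preserved by orientation-preserving affine maps.

Perturb a closed hinge slightly, so that $w\wedge w'>0$. The first two triangles then form a convex quadrilateral containing the triangle $P_0Q_0P_1$. The last two form one containing $Q_0P_1Q_1$. The parallelogram $P_0Q_0Q_1P_1$ therefore closes up to a cylinder. It is crossed by pairwise non-parallel saddle connections with periods
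$$w+l(w+w'),\qquad l=0,1,2,\dots\tag{8.1}$$

**Lemma 11.** *Veech surfaces with a closed hinge are dense in $\mathcal C$.*

*Proof.* Choose a surface in $\mathcal C$ on which parallel saddle connections have proportional relative homology classes. This excludes only countably many hypersurfaces. By Masur's theorem on the existence of closed trajectories, the surface has a cylinder.

The core curve is non-separating, so its class is primitive in relative homology. The class of each boundary saddle connection is thus an integer multiple of it. Comparing lengths, each boundary component is a single saddle connection. These two saddle connections are distinct, since the genus is at least two.

Represent the cylinder as a parallelogram $P_0Q_0Q_1P_1$, with adjacent outer triangles $P_0P_1A_-$ and $Q_0Q_1A_+$. Keep $w+w'$ and the complement of the cylinder fixed, and move $w$ to $(w+w')/2$. Once the cylinder is thin, the four triangles of a hinge triangulate this region, and they remain nondegenerate in the limit. The limit is a surface in $\mathcal C$ with a closed hinge.

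Near this surface, the hinge is closed along the real hypersurface $\{w'\in\mathbb R_{>0}w\}$. Points with rational periods are dense in this hypersurface. Up to scale they are square-tiled, hence Veech. So the closure of the set in the lemma is $G$-invariant and contains a real hypersurface.

By [EMM], $\mathcal C$ contains only countably many proper orbit closures, each of real codimension at least two. The hypersurface therefore contains a point with dense orbit. ∎

### 8.2. The category argument

The definition of $E_w(T)$ makes sense for any nonzero vector $w$, and it is continuous in $(w,\theta,T)$.

For an integer $d\ge2$, let $\Omega_d$ be the set of pairs $(q,\theta)$ such that, for some $T\ge d$, the surface $q$ has $d$ pairwise non-parallel saddle connections with excursions greater than $dT\log T$. This set is open. By Fatou's lemma, for each arc $I$ with rational endpoints the set
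$$O_{I,d}=\big\{q\in\mathcal C:\ |\{\theta\in I:(q,\theta)\in\Omega_d\}|>|I|/3\big\}$$
is open. We show that it is dense.

Let $q_0$ be a Veech surface with a closed hinge of periods $(w,w')$, and let $\Gamma$ be its Veech group. Write $w+l(w+w')=\kappa_lw$, so that $\kappa_l\ge1$. The assignment $V(gq_0)=g\Gamma w$ is a family on the closed orbit of $q_0$, with positive Siegel–Veech constant. It is tame, since $F$ is locally constant unless some vector has squared length exactly $\epsilon$.

Apply Propositions 8 and 10 to this family, with $m=0$ and $x_k=Lnk$, where $L$ is large in terms of $d$ and $\kappa_{d-1}$. Multiplying a vector by $\kappa_l$ divides $R_v^*$ by $\kappa_l^2$. So for almost every $\theta$ there are $v\in\Gamma w$ and $T\ge d$ with
$$E_{\kappa_lv}(T)>dT\log T\qquad(0\le l<d).\tag{8.2}$$

Choose finitely many $v_i\in\Gamma w$ such that the directions for which some $v_i$ satisfies (8.2) fill more than two thirds of $I$. Affine automorphisms of $q_0$ give closed hinges with periods $(v_i,v_i')$ and the same numbers $\kappa_l$.

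By homological independence, each function $v_i\wedge v_i'$ has nonzero differential at $q_0$ in period coordinates. Choose a smooth path $q_z$ through $q_0$, rescaled to unit area, along which all these functions have nonzero derivative at $z=0$. Each hinge then opens either for small $z>0$ or for small $z<0$.

For one of the two signs, the hinges that open account for more than one third of $I$. For each such $\theta$, (8.1), (8.2) and continuity give $(q_z,\theta)\in\Omega_d$ for all small $z$ of that sign. By Fatou's lemma, $q_z\in O_{I,d}$ for all sufficiently small such $z$. Lemma 11 now shows that $O_{I,d}$ is dense.

Let $q$ lie in the residual set $\bigcap_{I,d}O_{I,d}$. By the Lebesgue density theorem, for almost every $\theta$ we have $(q,\theta)\in\Omega_d$ for all $d$. Replacing a saddle connection by the shortest one parallel to it enlarges the horoball and does not decrease the excursion. Hence for every $d>m$ there is $T\ge d$ with $E^{(m)}(T)>dT\log T$. ∎
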